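\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ent}{\mathbb H}
\newcommand{\e}{\mathrm e}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\renewcommand{\epsilon}{\varepsilon}

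\title[Serre's problem in polynomially many variables]
{Serre's problem for almost all Brauer symbols\\ in polynomially many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the asymptotic formula in Serre's specialisation problem for almost all
sums of $r$ symbols of degree $d$ in $n\ge 6rd^3\log(10rd)$ variables. The Brauer
class is fixed, and the height tends to infinity through a set of upper density
close to $1$. Earlier results for general polynomials need exponentially many
variables.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f_i,g_i\in\Z[x_1,\dots,x_n]$ be non-zero and let
$\alpha=\sum_{i=1}^r(f_i,g_i)\in\mathrm{Br}_2(\Q(x_1,\dots,x_n))$. In 1990
Serre \cite{Ser} asked how often $\alpha$ specialises to zero. He considered
\[
N_\alpha(X)=\#\Big\{\bx\in\Z^n\cap[-X,X]^n:\ \prod_{i=1}^r f_i(\bx)g_i(\bx)\ne0,\quad
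\alpha(\bx)=0\text{ in }\mathrm{Br}\,\Q\Big\}
\]
and proved that $N_\alpha(X)\ll X^n(\log X)^{-\Delta(\alpha)}$, where
$2\Delta(\alpha)$ is the number of components of the ramification divisor of
$\alpha$. The problem is to decide whether this is the true size of $N_\alpha(X)$.

Sofos \cite{Sof} recently obtained an asymptotic formula when the leading forms of
the $f_i,g_i$ are a non-singular system of degree $d$ and $n>d2^{d+1}r+2r$. For
such systems $\Delta(\alpha)=r$. The exponential dependence on $d$ comes from
Weyl differencing, and he points out that linearly many variables ought to
suffice for generic polynomials. We show that polynomially many suffice for
almost all systems, along suitable sequences of $X$.

Fix $d\ge2$ and $R\ge1$. Throughout, $\cP$ is either the set of $R$-tuples
$\bF=(F_1,\dots,F_R)$ of integer polynomials of degree at most $d$ in $n$
variables, or the set of $R$-tuples of integer forms of degree $d$. All results
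hold in both cases. Let $\cP(H)$ consist of the tuples with coefficients in
$[-H,H]$, where $H$ is a positive integer, and let $\bF^\natural$ be the degree
$d$ part of $\bF$. When $R=2r$ we write $\bF=(f_1,g_1,\dots,f_r,g_r)$ and attach
to it the class $\alpha$.

\begin{theorem}\label{thm:main}
Let $R=2r$ and $n\ge 6rd^3\log(10rd)$. There are sets
$\cX(\bF)\subset[2,\infty)$, one for each $\bF\in\cP$, and a constant
$A=A(n,d,R)$ with the following properties. For each fixed $\bF$,
\begin{equation}\label{eq:main}
N_\alpha(X)=(\sigma(\alpha)+o(1))\frac{X^n}{(\log X)^r}
\end{equation}
as $X\to\infty$ in $\cX(\bF)$, where $\sigma(\alpha)$ is given in
Remark~\ref{rem:const}. Moreover
\begin{equation}\label{eq:most}
\#\{\bF\in\cP(H):X\notin\cX(\bF)\}\le\frac AH\,\#\cP(H)
\qquad\text{for all } H\ge1\text{ and } X\ge(2H)^A.
\end{equation}
\end{theorem}

There is no upper bound for $X$ in \eqref{eq:most}. The theorem therefore has
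consequences for individual Brauer classes.

\begin{corollary}\label{cor:main}
Let $R=2r$ and $n\ge 6rd^3\log(10rd)$.
\begin{enumerate}
\item All but a proportion $AH^{-1/2}$ of the $\bF\in\cP(H)$ satisfy
\eqref{eq:main} along a set of integers $X$ of upper density at least $1-H^{-1/2}$.
\item Every sequence $X_j\to\infty$ has a subsequence along which \eqref{eq:main}
holds for $100\%$ of $\bF\in\cP$.
\item For $100\%$ of the locally soluble $\bF\in\cP$ one has
\[
0<\limsup_{X\to\infty}\frac{N_\alpha(X)}{X^n(\log X)^{-\Delta(\alpha)}}<\infty .
\]
For these classes Serre's bound is optimal and the zeros of $\alpha$ are Zariski dense.
\end{enumerate}
\end{corollary}

\begin{remark}[Literature comparison]
Particular families were treated by Hooley \cite{Hoo}, Guo \cite{Guo},
Friedlander--Iwaniec \cite{FI} and Gamburd--Ghosh--Sarnak--Whang \cite{GGSW}.
General conjectures are in \cite{LS,LRS}. The results of
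Destagnol--Lyczak--Sofos \cite{DLS} and Sofos \cite{Sof} for arbitrary degree
rest on Birch's method \cite{Bir}, whose refinements \cite{BP,DW} still need
exponentially many variables. Far fewer are needed for diagonal forms (see
Chow--Dietmann \cite{CD}) and over function fields (see Hase-Liu \cite{HL}).

Averaging over the coefficients has been very successful for related problems
\cite{BLS,BST,FS,SS}. In those works the height of the points is bounded in terms
of $H$, so they count finitely many points on each member of the family. Here $H$
may stay fixed while $X\to\infty$.
\end{remark}

\begin{remark}[What is not proved]
We do not reach linearly many variables. Unlike \cite{Sof}, we do not treat every
non-singular system or every large $X$, and we give no rate of convergence in
\eqref{eq:main}. For $r=1$ our condition on $n$ is weaker than that of \cite{Sof}
once $d\ge11$.
\end{remark}

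\begin{remark}[Leading constant]\label{rem:const}
Let $v$ be a place of $\Q$, let $\cA\subset\{1,\dots,r\}$ and let
$\bnu=(\nu_1,\nu_1',\dots,\nu_r,\nu_r')\in\Q_v^{2r}$. Put
$\chi_v(\cA;\bnu)=\prod_{i\in\cA}(\nu_i,\nu_i')_v$ if no coordinate vanishes and
$\prod_{i=1}^r(\nu_i,\nu_i')_v=1$, and put $\chi_v(\cA;\bnu)=0$ otherwise. Let
\[
\sigma_\infty(\cA)=\int_{[-1,1]^n}\chi_\infty(\cA;\bF^\natural(\bx))\,d\bx,\qquad
\sigma_p(\cA)=\int_{\Z_p^n}\chi_p(\cA;\bF(\bx))\,d\bx,
\]
using Lebesgue measure and Haar probability measure. As in \cite{Sof}, the
constant is a sum of $2^r$ Euler products:
\begin{equation}\label{eq:const}
\sigma(\alpha)=\frac1{(\pi d)^r}\sum_{\cA}\sigma_\infty(\cA)
\prod_p\frac{\sigma_p(\cA)}{(1-1/p)^r}.
\end{equation}
We call $\bF$ \emph{locally soluble} if $\sigma_v(\emptyset)>0$ for all $v$. We
show in \S\ref{s:const} that a positive proportion of systems are locally
soluble, and that $\sigma(\alpha)>0$ for $100\%$ of these.
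\end{remark}

\subsection{Interlude}
The same argument applies to the Bateman--Horn conjecture. For non-singular
systems in exponentially many variables it is due to Destagnol--Sofos \cite{DS}.

\begin{theorem}\label{thm:primes}
Let $n\ge3Rd^3\log(5Rd)$. There are sets $\cX(\bF)$ satisfying \eqref{eq:most}
such that, as $X\to\infty$ in $\cX(\bF)$, the number of $\bx\in\Z^n\cap[-X,X]^n$
with $F_1(\bx),\dots,F_R(\bx)$ all positive primes is
\[
\bigg(\mathrm{vol}\{\bx\in[-1,1]^n:\min_iF_i^\natural(\bx)>0\}
\prod_p\frac{\#\{\bx\in\mathbb F_p^n:\prod_iF_i(\bx)\ne0\}}{p^n(1-1/p)^R}+o(1)\bigg)
\frac{X^n}{(d\log X)^R}.
\]
\end{theorem}

\subsection{Reprise}
We now sketch the proof of Theorem~\ref{thm:main}. Restrict $\bF$ to a line
parallel to the first axis, and let $\bP_\bF$ be the vector of coefficients of the
restriction. Call $\bF$ concentrated if $\bP_\bF$ takes abnormally few values on
some fairly dense set of lines.
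\begin{enumerate}
\item In \S\ref{s:interp} we show that any curve can be corrected, by a polynomial
of low degree, so as to meet each of several dense sets at many points. This lets
us test several concentrated systems on the same family of curves.
\item In \S\ref{s:entropy} we construct systems $\bG_1,\dots,\bG_k$ whose values on
these curves are nearly independent and uniform. An entropy inequality then shows
that the $2^k$ systems $\bF+\sum c_\kappa\bG_\kappa$ with $c_\kappa\in\{0,1\}$
cannot all be concentrated. It follows that concentration is rare.
\item In \S\ref{s:circle} we bound the minor arcs for systems that are not
concentrated, by a second moment over $\bP_\bF$. No Weyl differencing is used.
\item In \S\ref{s:final} we insert the distribution of vanishing symbols in
arithmetic progressions.
\end{enumerate}
The inequality in step (2) is an elementary case of the iteration used for
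$(n,k)$-Besicovitch sets by Bourgain \cite{Bou} and, in arithmetic form, by
Pohoata--Zakharov \cite{PZ}. For the arithmetic Kakeya problem and its entropy
version see Katz--Tao \cite{KT} and Green--Ruzsa \cite{GR}. Step (3) is in the
spirit of Vinogradov's method. Step (4) follows \cite{DLS,Sof}, and its input is
taken from \cite{Sof}.

\subsection{Generalisation to other arithmetic functions}
Both theorems follow from a Hardy--Littlewood formula in $\ell^1$, which can be
tested against any bounded function of $\bF(\bx)$.

\begin{definition}\label{def:nondeg}
Put $\rho=3R+9$. We call $\bF$ \emph{non-degenerate} if for every
$\ba\in\C^R\setminus\{\mathbf 0\}$ the Hessian of $\ba\cdot\bF^\natural$ has rank
at least $\rho$ on $\C^n\setminus\{\mathbf 0\}$ and, in case $\bF\ne\bF^\natural$,
the Hessian of $\ba\cdot\bF$ has rank at least $\rho$ on $\C^n$.
\end{definition}

By a \emph{weight} we mean a function $w(\bx)=\prod_iw_0(x_i)$, with
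$w_0:\R\to[0,1]$ smooth and supported in $[-2,2]$. Write $\e(t)=e^{2\pi it}$ and
\begin{align*}
S_{\ba,q}&=q^{-n}\sum_{\bx\bmod q}\e(\ba\cdot\bF(\bx)/q),&
\mathfrak S(\bnu)&=\sum_{q\ge1}\ \sideset{}{^*}\sum_{\ba\bmod q}S_{\ba,q}\,\e(-\ba\cdot\bnu/q),\\
I(\gamma)&=\int_{\R^n}w(\bx)\e(\gamma\cdot\bF^\natural(\bx))\,d\bx,&
\mathfrak J(\xi)&=\int_{\R^R}I(\gamma)\e(-\gamma\cdot\xi)\,d\gamma ,
\end{align*}
where the star means that $\gcd(\ba,q)=1$.

\begin{theorem}\label{thm:l1}
Let $n\ge3Rd^3\log(5Rd)$. There is $c=c(n,d,R)>0$, and there are sets $\cX(\bF)$
which satisfy \eqref{eq:most} and are empty for degenerate $\bF$, such that
\begin{equation}\label{eq:l1}
\sum_{\bnu\in\Z^R}\bigg|\sum_{\substack{\bx\in\Z^n\\ \bF(\bx)=\bnu}}w(\bx/X)
-X^{n-Rd}\,\mathfrak S(\bnu)\,\mathfrak J(\bnu/X^d)\bigg|\ll_{\bF,w}X^{n-c}
\end{equation}
for every weight $w$ and every $X\in\cX(\bF)$.
\end{theorem}

We write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the
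nearest integer vector.

\section{Interpolation and the large sieve}\label{s:interp}

Let $\mathcal Y=\Z^m\cap[-2X,2X]^m$. Implied constants in this section depend only
on $m$, $L$ and $\tau$.

\begin{lemma}\label{lem:interp}
Let $m\ge1$, $L\ge2$ and $0<\tau\le1/(2L)$. There is $\epsilon>0$ such that for all
large $X$, with $T=\lfloor X^\tau\rfloor$, there is a set $\Lambda\subset\Q[t]^m$
of size at most $X^{mL}$ with the following properties.
\begin{enumerate}
\item Each $\lambda\in\Lambda$ has degree less than $L$, its coefficients have a
common denominator $D\le T$, and $|\lambda(t)|\ll X$ for $0\le t\le T$.
\item Let $U_1,\dots,U_L\subset\mathcal Y$ each have at least $X^{m-\epsilon}$
elements, and let $\gamma:\{1,\dots,T\}\to\Z^m\cap[-X,X]^m$ be any map. Then there
is $\lambda\in\Lambda$ such that, for every $l$, we have
$\gamma(t)+\lambda(t)\in U_l$ for at least $T^{1/2}$ integers $t\in[1,T]$.
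\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=X^{2\epsilon}$ and $D_0=Z^{10L^2}$, with $\epsilon$ so small that
$X^{L\epsilon}D_0^{mL+1}\le T^{1/4}$. Let $C=C(L)$ be large. Let $\Lambda$ consist
of the $\lambda$ of degree less than $L$ that have a common denominator $D\le D_0$
and whose coefficient of $t^i$ has norm at most $CXT^{-i}$ for all $i$. Then (1)
holds, and
\begin{equation}\label{eq:Lambda}
\#\Lambda\ll D_0^{mL+1}M,\qquad\text{where } M=X^{mL}T^{-mL(L-1)/2}.
\end{equation}
In particular $\#\Lambda\le X^{mL}$ for large $X$.

\emph{Choice of nodes.} Choose $\mathbf t\in\{1,\dots,T\}^L$ uniformly at random.
When its coordinates are distinct, write $|t_l-t_{l'}|=s_{ll'}q_{ll'}$, where the
primes dividing $s_{ll'}$ are at most $Z$ and those dividing $q_{ll'}$ exceed $Z$.
Put $q_l=\prod_{l'\ne l}q_{ll'}$ and
$\mu_l(\theta)=(\#U_l)^{-1}\sum_{\by\in U_l}\e(\theta\cdot\by)$. Call $\mathbf t$
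good if
\begin{enumerate}
\item[(a)] $|t_l-t_{l'}|\ge T/(10L^2)$ for all $l<l'$;
\item[(b)] the $q_{ll'}$ with $l<l'$ are pairwise coprime;
\item[(c)] $D:=\prod_{l<l'}s_{ll'}\le D_0$;
\item[(d)] $\sum_{q\mid q_l,\,q>1}\sum^*_{\ba\bmod q}|\mu_l(\ba/q)|^2\le1/(8L)$ for all $l$.
\end{enumerate}
Condition (a) fails with probability at most $1/10+o(1)$. Given the coordinates
other than $t_l$, the probability that $t_l-t_{l'}$ is a non-zero multiple of a
given $q$ is at most $2/q$. Hence (b) fails with probability
$O(\sum_{p>Z}p^{-2})=o(1)$. Also the expectation of $\log D$ is at most
\[
\binom L2\sum_{p\le Z}\frac{2\log p}{p-1}\le L^2\log Z,
\]
so (c) fails with probability at most $1/10$. For (d) note that
$q_l\le T^L\le X^{1/2}$. The large sieve inequality in $m$ dimensions \cite{Hux}
gives
\[
\sum_{q\le X^{1/2}}\ \sideset{}{^*}\sum_{\ba\bmod q}|\mu_l(\ba/q)|^2
\ll\frac{X^m}{\#U_l}\le X^\epsilon .
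\]
A given $q>1$ divides $q_l$ with probability at most $2L/Z$. So the sum in (d) has
expectation $O(X^{-\epsilon})$, and (d) fails with probability $o(1)$. Thus at
least half of all $\mathbf t$ are good.

\emph{Choice of values.} Fix a good $\mathbf t$. By (d), Parseval's identity and
Chebyshev's inequality, all but a proportion $1/(2L)$ of the classes in
$(\Z/q_l\Z)^m$ contain at least $\#U_l/(2q_l^m)$ elements of $U_l-\gamma(t_l)$.
Call these classes rich. By (b), a choice of one class modulo each $q_{ll'}$
determines a class modulo each $q_l$. For at least half of the
$\prod_{l<l'}q_{ll'}^m$ choices, all $L$ of these classes are rich. The number of
tuples $(\mathbf u_1,\dots,\mathbf u_L)$ with
\[
\mathbf u_l\in U_l-\gamma(t_l),\qquad
\mathbf u_l\equiv\mathbf u_{l'}\pmod{q_{ll'}}\quad(l<l')
\]
is therefore
\[
\gg\prod_{l<l'}q_{ll'}^m\prod_l\frac{\#U_l}{q_l^m}
=\frac{\prod_l\#U_l}{\prod_{l<l'}q_{ll'}^m}\ge X^{-L\epsilon}M.
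\]

For such a tuple let $\lambda$ be the polynomial of degree less than $L$ with
$\lambda(t_l)=\mathbf u_l$ for all $l$. We claim that $\lambda\in\Lambda$. The
bounds on its coefficients follow from (a) and Lagrange's formula. By Cramer's
rule $\lambda\prod_{l<l'}(t_l-t_{l'})$ is integral, so $D\lambda$ is $p$-integral
unless $p$ divides some $q_{ll'}$. Suppose that $p\mid q_{12}$, say. The congruence
modulo $q_{12}$ makes the linear interpolant at $t_1,t_2$ $p$-integral. By (b), $p$
divides no other difference of nodes. Newton's formula thus adds the remaining
nodes by dividing only by $p$-adic units, and the claim follows.

By \eqref{eq:Lambda}, some $\lambda\in\Lambda$ arises from
$\gg T^LX^{-L\epsilon}D_0^{-mL-1}\ge T^{L-1/4}$ tuples $\mathbf t$. For large $X$,
each coordinate $t_l$ takes at least $T^{1/2}$ values on these tuples. This proves (2).
\end{proof}

\section{Entropy}\label{s:entropy}

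From now on $n\ge3Rd^3\log(5Rd)$. Put $m=n-1$, write $\bx=(u,\by)$ with
$\by\in\Z^m$, and expand
\[
F_i(u,\by)=\sum_{j=0}^du^{d-j}P_{ij}(\by),\qquad\deg P_{ij}\le j.
\]
Let $\bP_\bF=(P_{ij})_{1\le i\le R,\,1\le j\le d}$. It depends linearly on $\bF$.
We fix the constants
\begin{gather*}
E=R\sum_{j=1}^dj,\qquad J=R\sum_{j=1}^dj^2,\qquad\delta=\frac1{16R+28},\qquad
k=\Big\lceil\log_2\frac{2J}\delta\Big\rceil,\qquad L=2^k,\\
N=\frac{2(JL+E+mL+4)}\delta,\qquad\tau=\frac1{2(d+1)J(N+L)^2},
\end{gather*}
and take $\epsilon$, $T$ and $\Lambda$ from Lemma~\ref{lem:interp}. Implied
constants in this section depend only on $n,d,R$. For fixed $\bF$, the values of
$\bP_\bF$ on $\mathcal Y$ lie in a box whose volume has order $X^E$.

\begin{definition}
We call $\bF$ \emph{concentrated at scale $X$} if there is $U\subset\mathcal Y$
with $\#U\ge X^{m-\epsilon}$ and $\#\bP_\bF(U)\le X^{E-\delta}$.
\end{definition}

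Since $J\le\frac58Rd^3$ and $1/\delta\le44R$, we have $k\le3\log_2(5Rd)$. The
hypothesis on $n$ then gives $m\ge kJ+4$. We may therefore label distinct
coordinates of $\by$ as
\[
v_{00},v_{01},v_{10},v_{11}\qquad\text{and}\qquad z_{\kappa ijab}\quad
(1\le\kappa\le k,\ 1\le i\le R,\ 1\le j\le d,\ 0\le a,b<j).
\]
For $0\le a,b<j$ choose a product $M_{jab}$ of $j-1$ of the variables $v_{ss'}$,
with repetitions allowed, in which exactly $a$ factors have $s=1$ and exactly $b$
have $s'=1$. Define $\bG_\kappa=(G_{\kappa1},\dots,G_{\kappa R})\in\cP$ by
\[
G_{\kappa i}=\sum_{j=1}^du^{d-j}\sum_{0\le a,b<j}z_{\kappa ijab}M_{jab}.
\]

Next we define the curves. Let $Y=\lfloor X/(2T^{N+L})\rfloor$. Let
$\gamma_\omega\in\Z[t]^m$ be as follows. Its coordinate $v_{ss'}$ is
$(Y+s)t^{L+s'N}$. Each coordinate $z_{\kappa ijab}$ is a polynomial of degree less
than $N$ with coefficients in $\{0,\dots,Y-1\}$. The other coordinates are zero.
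The index $\omega=(\omega_1,\dots,\omega_k)$ records the choices, $\omega_\kappa$
being the list of the $J$ polynomials with first subscript $\kappa$. So each
$\omega_\kappa$ has $Y^{JN}$ possible values. For large $X$ we have
$|\gamma_\omega(t)|\le X$ on $[1,T]$. For $\lambda\in\Lambda$ put
\[
V_\bF(\omega)=\bP_\bF(\gamma_\omega(t)+\lambda(t))\in\Q[t]^{Rd},\qquad
B_\kappa(\omega)=V_{\bG_\kappa}(\omega).
\]

\begin{lemma}\label{lem:inj}
For fixed $\lambda$, the vector $B_\kappa(\omega)$ depends only on $\omega_\kappa$
and determines it.
\end{lemma}

\begin{proof}
The first claim is clear. Since $\deg\lambda<L$, the restriction $M_{jab}(t)$ of
$M_{jab}$ to $\gamma_\omega+\lambda$ has degree $(j-1)L+bN$ and leading coefficient
$(Y+1)^aY^{j-1-a}$. If two values of $\omega_\kappa$ gave the same $B_\kappa$, then
for some $j$ we would have $\sum_{a,b}h_{ab}(t)M_{jab}(t)=0$. Here the
$h_{ab}\in\Z[t]$ are not all zero, have degree less than $N$, and have coefficients
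of absolute value less than $Y$. Take the largest $b$ with some $h_{ab}\ne0$. For
this $b$ let $l=\max_a\deg h_{ab}$, and let $c_a$ be the coefficient of $t^l$ in
$h_{ab}$. The coefficient of $t^{(j-1)L+bN+l}$ in the relation is
\[
\sum_ac_a(Y+1)^aY^{j-1-a}=0.
\]
If $a$ is maximal with $c_a\ne0$, this forces $Y\mid c_a$, which is impossible.
\end{proof}

Let $\Gamma_\kappa=\Z\bG_1+\dots+\Z\bG_\kappa$ and $\Gamma_0=0$. A \emph{$0$-tree}
is a one-element subset of $\cP$. A \emph{$\kappa$-tree} is a union of two
$(\kappa-1)$-trees that lie in one coset of $\Gamma_\kappa$ and in different cosets
of $\Gamma_{\kappa-1}$. A $k$-tree has $L$ elements. We write $\ent$ for Shannon
entropy.

\begin{lemma}\label{lem:halving}
Fix $\lambda$, and let $\omega$ be random with
$\ent(B_\kappa\mid B_1,\dots,B_{\kappa-1})\ge h$ for all $\kappa$. Then every
$k$-tree contains a system $\bF$ with $\ent(V_\bF)\ge(1-2^{-k})h$.
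\end{lemma}

\begin{proof}
For a $\kappa$-tree $\mathcal T$ put
$\eta(\mathcal T)=\ent(V_\bF\mid B_1,\dots,B_\kappa)$, where $\bF\in\mathcal T$. By
linearity this does not depend on $\bF$. Let $\mathcal T',\mathcal T''$ be the two
halves of $\mathcal T$, and take $\bF'\in\mathcal T'$ and $\bF''\in\mathcal T''$.
Then $V_{\bF''}-V_{\bF'}$ is a linear combination of $B_1,\dots,B_\kappa$ in which
$B_\kappa$ has non-zero coefficient. Hence
\begin{align*}
\eta(\mathcal T')+\eta(\mathcal T'')
&\ge\ent(V_{\bF'},V_{\bF''}\mid B_1,\dots,B_{\kappa-1})\\
&=\ent(V_{\bF'},B_\kappa\mid B_1,\dots,B_{\kappa-1})\ge h+\eta(\mathcal T).
\end{align*}
So one half, say $\mathcal T'$, has
$h-\eta(\mathcal T')\le\frac12(h-\eta(\mathcal T))$. We start from a $k$-tree, where
$\eta\ge0$, and apply this $k$ times.
\end{proof}

\begin{lemma}\label{lem:notree}
There is $A=A(n,d,R)$ such that, for $X\ge(2H)^A$, no $k$-tree in $\cP(H)$ consists
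only of systems concentrated at scale $X$.
\end{lemma}

\begin{proof}
Suppose that $\{\bF_1,\dots,\bF_L\}$ is such a tree, and let $U_l$ witness the
concentration of $\bF_l$. For each $\omega$, Lemma~\ref{lem:interp} gives
$\lambda\in\Lambda$ and sets $I_1,\dots,I_L\subset\{1,\dots,T\}$ of size $N$ such
that
\begin{equation}\label{eq:hits}
\gamma_\omega(t)+\lambda(t)\in U_l\qquad(t\in I_l).
\end{equation}
There are at most $X^{mL}T^{NL}\le X^{mL+1}$ possibilities for
$(\lambda,I_1,\dots,I_L)$. Fix the most frequent one, and let $\omega$ be uniformly
distributed on the set where it occurs. Then
$\ent(\omega)\ge kJN\log Y-(mL+1)\log X$. Each term in the chain rule for
$\ent(\omega)$ is at most $JN\log Y$. By Lemma~\ref{lem:inj} and the choice of
$\tau$ we obtain
\[
\ent(B_\kappa\mid B_1,\dots,B_{\kappa-1})\ge JN\log Y-(mL+1)\log X
\ge(JN-mL-2)\log X.
\]
Since $2^{-k}J\le\delta/2$, Lemma~\ref{lem:halving} gives an index $l$ with
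\begin{equation}\label{eq:lower}
\ent(V_{\bF_l})\ge(JN-\delta N/2-mL-2)\log X.
\end{equation}

We now count the possible values of $V_{\bF_l}$. Its component $(i,j)$ has degree at
most $j(N+L)$. That component is thus determined by its values on $I_l$ and at
$j(N+L)+1-N$ further fixed integers in $[1,T]$. By \eqref{eq:hits}, at each
$t\in I_l$ the whole vector has at most $X^{E-\delta}$ possible values. At any
integer $t\in[1,T]$, the component $(i,j)$ lies in $D^{-j}\Z$ and is $O(HX^j)$,
where $D\le T$ is the denominator of $\lambda$. It therefore has at most
$T^{d+1}X^j$ possible values, if $A$ is large. Hence
\begin{align*}
\ent(V_{\bF_l})&\le N(E-\delta)\log X
+R\sum_{j=1}^d\big(j(N+L)+1-N\big)\log(T^{d+1}X^j)\\
&\le(JN-\delta N+JL+E+1)\log X.
\end{align*}
With \eqref{eq:lower} this gives $\delta N/2\le JL+E+mL+3$, contrary to the choice
of $N$.
\end{proof}

\begin{proposition}\label{prop:rare}
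If $X\ge(2H)^A$, then at most a proportion $n/(2H+1)$ of the systems in $\cP(H)$ are
concentrated at scale $X$.
\end{proposition}

\begin{proof}
Let $\mathcal E_0$ be the set of these systems. For $1\le\kappa\le k$ let
$\mathcal E_\kappa$ consist of the $\bF\in\mathcal E_{\kappa-1}$ for which
$\bF+\Z\bG_\kappa$ contains another element of $\mathcal E_{\kappa-1}$. By
induction, each element of $\mathcal E_\kappa$ lies in a $\kappa$-tree contained in
$\mathcal E_0$. So $\mathcal E_k$ is empty by Lemma~\ref{lem:notree}.

The system $\bG_\kappa$ has $J$ coefficients equal to $1$, and its other
coefficients vanish. In the first element of $\cP(H)$ on a line
$\bF+\Z\bG_\kappa$, one of these $J$ coefficients equals $-H$. At most
$J\,\#\cP(H)/(2H+1)$ such lines therefore meet $\cP(H)$, and each contains at most
one element of $\mathcal E_{\kappa-1}\setminus\mathcal E_\kappa$. Summing over
$\kappa$ and using $kJ\le n$ completes the proof.
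\end{proof}

\section{Circle method}\label{s:circle}

\begin{lemma}\label{lem:generic}
The proportion of degenerate systems in $\cP(H)$ is $O_{n,d,R}(1/H)$.
\end{lemma}

\begin{proof}
Fix $\ba\ne\mathbf 0$ and $\bx$, with $\bx\ne\mathbf 0$ in the case of forms. The map
sending a complex system $\bF$ to the Hessian of $\ba\cdot\bF$ at $\bx$ is linear
and onto the symmetric matrices. The matrices of rank less than $\rho$ have
codimension $\binom{n-\rho+2}2>n+R$. As $(\ba,\bx)$ has $n+R$ coordinates, the
degenerate systems lie in a fixed hypersurface.
\end{proof}

In the rest of this section $\bF$ is non-degenerate, and implied constants may
depend on $\bF$ and $w$.

\begin{lemma}\label{lem:local}
Let $\gcd(\ba,q)=1$. Then $S_{\ba,q}\ll q^{-R-3}$ if $q$ is a prime power, and
$S_{\ba,q}\ll q^{-R-2}$ in general. Also $I(\gamma)\ll(1+|\gamma|)^{-R-3}$.
\end{lemma}

\begin{proof}
Let $q=p^e$ and $\Phi=\ba\cdot\bF$. Put $\mathcal Z=\Z_p^n\setminus p\Z_p^n$ if
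$\bF=\bF^\natural$, and $\mathcal Z=\Z_p^n$ otherwise. We first show that
\begin{equation}\label{eq:prim}
\int_{\mathcal Z}\e(\Phi(\bx)/p^e)\,d\bx\ll p^{-e\rho/3}=p^{-e(R+3)}.
\end{equation}
This is trivial for $e\le0$. For $e=1$ we may assume that $p$ is large. The rank
condition on $\Phi^\natural$ then holds over $\overline{\mathbb F}_p$, so the locus
$\nabla\Phi^\natural=0$ has codimension at least $\rho$. Katz's extension
\cite{Kat} of Deligne's bound gives $S_{\ba,p}\ll p^{-\rho/2}$, and removing
$p\Z_p^n$ changes this by $p^{-n}$.

Let $e\ge2$ and $j=\lfloor e/2\rfloor\ge e/3$. Integrating over classes modulo
$p^{e-j}$ bounds the integral by the measure of the set of $\bx\in\mathcal Z$ with
$p^j\mid\nabla\Phi(\bx)$. By the Nullstellensatz there is a positive integer
$N_0=N_0(\bF)$ such that, at each $\bx\in\mathcal Z$, some $\rho\times\rho$ minor of
the Hessian of $\Phi$ has valuation at most $v_p(N_0)$. Fix a minor, and fix the
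variables that do not index its columns. Its rows give a polynomial map
$\Z_p^\rho\to\Z_p^\rho$, under which each point has at most $d^\rho$ non-singular
preimages by B\'ezout's theorem. By the change of variables formula, this minor
contributes at most $d^\rho N_0p^{-j\rho}$ to the measure. This proves
\eqref{eq:prim}.

If $\bF=\bF^\natural$, we sum \eqref{eq:prim} over the sets $p^i\mathcal Z$ and use
$n>(R+3)d$ to get
\[
S_{\ba,p^e}\ll\sum_{i\ge0}p^{-in}p^{-(e-id)(R+3)}\ll p^{-e(R+3)}.
\]
The bound for general $q$ follows by multiplicativity.

The real case is similar. A symmetric matrix of rank at least $\rho$ has an
invertible principal submatrix of size at least $\rho$. On $1\le|\bx|\le4$, a
partition of unity and stationary phase in the corresponding variables
\cite[Chapter VIII]{Ste} give $O(|\gamma|^{-\rho/2})$ for any smooth amplitude. By
compactness this is uniform in the direction of $\gamma$. A smooth dyadic
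decomposition then gives
$I(\gamma)\ll\sum_{i\ge0}2^{-in}(2^{-id}|\gamma|)^{-R-3}\ll|\gamma|^{-R-3}$.
\end{proof}

Thus $\mathfrak S$ and $\mathfrak J$ converge absolutely and uniformly. The function
$\mathfrak J$ is the density of the image of $w(\bx)\,d\bx$ under $\bF^\natural$. It
is continuous and has compact support.

Put $K=X^{4\delta}=X^{1/(4R+7)}$ and
$S(\theta)=\sum_{\bx\in\Z^n}w(\bx/X)\e(\theta\cdot\bF(\bx))$. Let
$\mathfrak M(Q)\subset(\R/\Z)^R$ be the set of $\theta=\ba/q+\beta$ with $q\le Q$,
$\gcd(\ba,q)=1$ and $|\beta|\le QX^{-d}$. For $Q\le K^2$ and large $X$ these arcs are
disjoint and have total measure $O(Q^{2R+1}X^{-Rd})$. Splitting $\bx$ into classes
modulo $q$ and comparing sums with integrals gives
\begin{equation}\label{eq:major}
S(\ba/q+\beta)=X^n\big(S_{\ba,q}I(X^d\beta)+O(Q^2/X)\big)
\end{equation}
on $\mathfrak M(Q)$. Since $K^{2(2R+3)}\le X$, Lemma~\ref{lem:local} implies that
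\begin{equation}\label{eq:majorL1}
\int_{\mathfrak M(K^2)}|S(\theta)|\,d\theta\ll X^{n-Rd}.
\end{equation}

\begin{lemma}\label{lem:minor}
If $\theta\notin\mathfrak M(K)$ then
\[
\sum_{|h|\le4X}\min\Big\{1,\frac1{X^{d-1}\|h\theta\|}\Big\}\ll XK^{-1/2}.
\]
\end{lemma}

\begin{proof}
It suffices to bound the number of $|h|\le4X$ with $\|h\theta\|\le K^{1/2}X^{1-d}$.
We may assume that two of them differ by some $q\in[1,K]$. Then
$\theta=\ba/q+\beta$ with $q|\beta|\le2K^{1/2}X^{1-d}$, and $|\beta|>KX^{-d}$ because
$\theta\notin\mathfrak M(K)$. Put $\xi=q|\beta|$ and $\zeta=qK^{1/2}X^{1-d}$, so that
$\xi\le2\zeta\le2$. Each $h$ being counted has $\|h\xi\|\le\zeta$. The number of such
$h$ is
\[
\ll(1+X\xi)\zeta/\xi\le XK^{-1/2}+K^{3/2}\ll XK^{-1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:l1}
If $\bF$ is non-degenerate and not concentrated at scale $X$, then \eqref{eq:l1} holds
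with $c=\frac12\min\{\epsilon,\delta\}$.
\end{proposition}

\begin{proof}
We may assume that $X$ is large. Let $\phi:\Z^R\to\C$ be bounded by $1$ and supported
on $|\bnu|\ll X^d$. By duality it suffices to show, uniformly in $\phi$, that
\begin{equation}\label{eq:test}
\sum_\bx w(\bx/X)\phi(\bF(\bx))
=X^{n-Rd}\sum_{\bnu}\phi(\bnu)\mathfrak S(\bnu)\mathfrak J(\bnu/X^d)+O(X^{n-c}).
\end{equation}
Let $\widehat\phi(\theta)=\sum_{\bnu}\phi(\bnu)\e(-\theta\cdot\bnu)$. Both
$\sup|\widehat\phi|$ and $\int|\widehat\phi|^2$ are $O(X^{Rd})$. Write
$\phi=\phi^\sharp+\phi^\flat$, where
$\phi^\sharp(\bnu)=\int_{\mathfrak M(K)}\widehat\phi(\theta)\e(\theta\cdot\bnu)\,d\theta$.

\emph{Major arcs.} The contribution of $\phi^\sharp$ to the left side of
\eqref{eq:test} is $\int_{\mathfrak M(K)}\widehat\phi\,S$. We insert \eqref{eq:major}
and use Lemma~\ref{lem:local} to complete the sum over $q$ and the integral over
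$\beta$. This gives the main term of \eqref{eq:test}, with an error
$O(X^n(K^{2R+3}/X+1/K))=O(X^{n-c})$.

We also need an $L^2$ bound. Differences of points of $\mathfrak M(K)$ lie in
$\mathfrak M(K^2)$. So \eqref{eq:majorL1} and the inequality $2|ab|\le|a|^2+|b|^2$
give
\begin{equation}\label{eq:sharpL2}
\sum_\bx w(\bx/X)|\phi^\sharp(\bF(\bx))|^2
=\iint_{\mathfrak M(K)^2}\widehat\phi(\theta)\overline{\widehat\phi(\theta')}\,
S(\theta-\theta')\,d\theta\,d\theta'\ll X^n.
\end{equation}
The same bound then holds for $\phi^\flat$.

\emph{Large fibres.} Let $U$ be the union of the fibres of $\bP_\bF$ in $\mathcal Y$
that have more than $5^mX^{m-E+\delta}$ elements. Then
$\#\bP_\bF(U)\le X^{E-\delta}$. As $\bF$ is not concentrated, $\#U<X^{m-\epsilon}$. By
Cauchy's inequality and \eqref{eq:sharpL2}, the points $\bx=(u,\by)$ with $\by\in U$
contribute $O(X^{n-\epsilon/2})$ to $\sum_\bx w(\bx/X)\phi^\flat(\bF(\bx))$.

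\emph{Small fibres.} Let $\Sigma$ be the contribution of the remaining points, and let
$\mathbf p_0=(P_{10},\dots,P_{R0})$, a constant vector. Cauchy's inequality and the
definition of $U$ give
\[
|\Sigma|^2\ll X^{2m-E+\delta}\sum_{\mathbf p_1,\dots,\mathbf p_d\in\Z^R}
\Big|\sum_uw_0(u/X)\,\phi^\flat(\mathbf p_0u^d+\dots+\mathbf p_{d-1}u+\mathbf p_d)\Big|^2.
\]
Here $\mathbf p_j$ runs over a cube of side $\asymp X^j$ for $j<d$, and $\mathbf p_d$
is unrestricted. Apply Parseval's identity in $\mathbf p_d$ and expand the square, with
variables $u$ and $u-h$. Then sum the geometric series in $\mathbf p_{d-1}$, and sum
over the other $\mathbf p_j$ trivially. By Lemma~\ref{lem:minor}, the sum over the
$\mathbf p_j$ is
\[
\ll X^{E-Rd+1}\int_{\theta\notin\mathfrak M(K)}|\widehat\phi(\theta)|^2
\sum_{|h|\le4X}\min\Big\{1,\frac1{X^{d-1}\|h\theta\|}\Big\}\,d\theta
\ll X^{E+2}K^{-1/2}.
\]
Hence $|\Sigma|^2\ll X^{2n+\delta}K^{-1/2}=X^{2n-\delta}$, which proves
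\eqref{eq:test}.
\end{proof}

\section{Proof of main theorems}\label{s:final}

\subsection{Proof of Theorem \ref{thm:l1}}
For non-degenerate $\bF$ let $\cX(\bF)$ be the set of $X\ge2$ at which $\bF$ is not
concentrated. Otherwise let it be empty. After enlarging $A$,
Proposition~\ref{prop:rare} and Lemma~\ref{lem:generic} give \eqref{eq:most}.
Proposition~\ref{prop:l1} gives \eqref{eq:l1}. We use the same sets $\cX(\bF)$ in the
other theorems.\qed

\subsection{The leading constant}\label{s:const}
Let $R=2r$ and let $\bF$ be non-degenerate. The terms of $\mathfrak S$ with $q$ a power
of $p$ sum to the density $\mathfrak S_p$ of the image of Haar measure under
$\bF:\Z_p^n\to\Z_p^R$. By Lemma~\ref{lem:local}, $\mathfrak S_p=1+O(p^{-3})$ uniformly.

Let $p$ be odd. If all coordinates of $\bnu$ are units then $\chi_p(\cA;\bnu)=1$. The
set where their product has valuation $1$ has measure $2r/p+O(p^{-2})$. There at most
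one symbol is non-trivial, so $\chi_p(\cA;\bnu)$ is $1$ on half of this set and $0$ on
the other half. The remaining set has measure $O(p^{-2})$. Thus
$\sigma_p(\cA)=1-r/p+O(p^{-2})$, and the products in \eqref{eq:const} converge
absolutely.

Suppose that $\bF$ is locally soluble. For each $v$ independently, choose $\bx$ at random
from the set whose measure is $\sigma_v(\emptyset)$. Let $\xi_v$ be the vector of its $r$
Hilbert symbols. It lies in the group $G$ of sign vectors with product $1$. As above,
$\xi_p\ne\mathbf 1$ with probability $O(p^{-2})$, so $\prod_v\xi_v$ is almost surely a
finite product. Orthogonality of characters gives
\[
\sum_{\cA}\prod_v\frac{\sigma_v(\cA)}{\sigma_v(\emptyset)}
=2^r\,\mathrm{Prob}\Big(\prod_v\xi_v=\mathbf 1\Big).
\]
For a large prime $p$ the density $\mathfrak S_p$ is positive, so $\xi_p$ takes each
value in $G$ with positive probability. Conditioning on the other $\xi_v$ shows that the
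right side is positive. Hence $\sigma(\alpha)>0$.

Finally, suppose that each $F_i$ is primitive, and that $F_i^\natural(\mathbf e)>0$ and
$F_i(\mathbf e)\equiv1\pmod{8\,(Rd)!}$ at $\mathbf e=(1,0,\dots,0)$. These conditions
hold for a positive proportion of $\cP$. They imply local solubility: use $\mathbf e$ at
infinity and at $p\le Rd$, and note that for $p>Rd$ the product $\prod_iF_i$ does not
vanish on all of $\mathbb F_p^n$.

\subsection{Proof of Theorem \ref{thm:main}}
Let $\psi$ be the indicator function of the $\bnu\in\Z^{2r}$ with non-zero coordinates
and $\sum_i(\nu_i,\nu_i')=0$ in $\mathrm{Br}\,\Q$. We quote two facts about $\psi$.

The first is Serre's sieve bound \cite{Ser}. It comes from excluding classes modulo
$p^2$, so it applies uniformly to all translates of a cube. Hence, for any box
$\mathcal C$ whose sides have length at least $B^{1/2}$,
\begin{equation}\label{eq:serre}
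\sum_{\bnu\in\mathcal C}\psi(\bnu)\ll_r\frac{\mathrm{vol}(\mathcal C)}{(\log B)^r}.
\end{equation}

The second is \cite[Proposition 3.8]{Sof}, which we need only for a fixed modulus. Let
$z\ge8r^2$ be an even integer and $W=\prod_{p\le z}p^z$. Call $\mathbf b\in(\Z/W\Z)^R$
admissible if none of its coordinates is divisible by $p^{z-2}$ for any $p\le z$. Then
$\chi_p(\cA;\mathbf b)$ is well defined for $p\le z$. Let
$\mathcal B=\prod_{i\le R}s_i(0,\beta_i]$, with $\mathbf s\in\{\pm1\}^R$ and $\beta_i>0$.
For admissible $\mathbf b$, and $B$ large in terms of $z$ and $\mathcal B$,
\begin{multline}\label{eq:sofos}
\frac{W^R(\log B)^r}{\mathrm{vol}(B\mathcal B)}
\sum_{\substack{\bnu\in B\mathcal B\\ \bnu\equiv\mathbf b\bmod W}}\psi(\bnu)\\
=\Big(\frac W{\pi\varphi(W)}\Big)^r\sum_{\cA}\chi_\infty(\cA;\mathbf s)
\prod_{p\le z}\chi_p(\cA;\mathbf b)+O_r\Big(\frac{(\log z)^r}z\Big).
\end{multline}
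We have expanded the product $\prod_i(1+\epsilon_i)$ of \cite{Sof} as a sum over $\cA$.
If a local condition fails at infinity or at some $p\le z$, then the left side and the
main term both vanish.

Let $\bF$ be non-degenerate. We claim that, for the indicator function $\Psi$ of
$\mathcal B$,
\begin{equation}\label{eq:limit}
\lim_{B\to\infty}\frac{(\log B)^r}{B^R}\sum_{\bnu}\psi(\bnu)\mathfrak S(\bnu)\Psi(\bnu/B)
=\frac1{\pi^r}\sum_{\cA}\int_{\R^R}\Psi(\xi)\chi_\infty(\cA;\xi)\,d\xi
\prod_p\frac{\sigma_p(\cA)}{(1-1/p)^r}.
\end{equation}
The terms of $\mathfrak S(\bnu)$ with $q\mid W$ sum to
\[
\mathfrak S_W(\bnu)=W^{R-n}\#\{\bx\bmod W:\bF(\bx)\equiv\bnu\bmod W\}.
\]
Every $q\le z$ divides $W$, so Lemma~\ref{lem:local} gives $\mathfrak S_W\ll1$ and
$\mathfrak S=\mathfrak S_W+O(1/z)$. By \eqref{eq:serre}, we may replace $\mathfrak S$ by
$\mathfrak S_W$ on the left of \eqref{eq:limit} with an error $O(1/z)$. Dividing a
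coordinate of $\bnu$ by the square $p^{z-2}$ does not change $\psi$. So, again by
\eqref{eq:serre}, the inadmissible classes contribute $\ll\sum_pp^{2-z}\ll2^{-z}$. To the
admissible classes we apply \eqref{eq:sofos}, noting that
\[
W^{-R}\sum_{\mathbf b\text{ admissible}}\mathfrak S_W(\mathbf b)
\prod_{p\le z}\chi_p(\cA;\mathbf b)=\prod_{p\le z}\sigma_p(\cA)+O(2^{-z}).
\]
We obtain the right side of \eqref{eq:limit}, with the product truncated at $z$, up to an
error $O((\log z)^r/z)$. Letting $B\to\infty$ and then $z\to\infty$ proves the claim.

Away from the coordinate hyperplanes, $\mathfrak J$ is a uniform limit of linear
combinations of such indicator functions, all supported in a fixed cube. By
\eqref{eq:serre}, the limit \eqref{eq:limit} therefore holds for $\Psi=\mathfrak J$. We
take $B=X^d$ and use Theorem~\ref{thm:l1}. As $X\to\infty$ in $\cX(\bF)$, we get
\[
\frac{(\log X)^r}{X^n}\sum_\bx w(\bx/X)\psi(\bF(\bx))\longrightarrow
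\frac1{(\pi d)^r}\sum_{\cA}\int_{\R^n}w(\bx)\chi_\infty(\cA;\bF^\natural(\bx))\,d\bx
\prod_p\frac{\sigma_p(\cA)}{(1-1/p)^r}.
\]
The indicator function of $[-1,1]^n$ lies between two weights that are arbitrarily close
to it in $L^1$. Since $\psi\ge0$ and $\cX(\bF)$ does not depend on $w$, this gives
\eqref{eq:main}.\qed

\subsection{Proof of Corollary \ref{cor:main}}
Average \eqref{eq:most} over the integers $X$. The lower densities of the sets
$\mathbb N\setminus\cX(\bF)$, for $\bF\in\cP(H)$, then have mean at most $A/H$. Markov's
inequality gives (1).

For (2), note that $\cP$ is countable. We pass to a subsequence along which, for each
$\bF$, the statement $X_j\in\cX(\bF)$ is eventually true or eventually false. By
\eqref{eq:most}, it is eventually false for at most a proportion $A/H$ of $\cP(H)$.

Part (3) follows from (2), from \S\ref{s:const} and from Serre's upper bound. We use that
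$\bF^\natural$ is non-singular for $100\%$ of $\bF$, so that $\Delta(\alpha)=r$. Zariski
density follows because a hypersurface has $O(X^{n-1})$ integer points in $[-X,X]^n$.\qed

\subsection{Proof of Theorem \ref{thm:primes}}
We repeat the proof of Theorem~\ref{thm:main} with $\psi$ the indicator function of the
$R$-tuples of positive primes. Chebyshev's bound takes the place of \eqref{eq:serre} in
replacing $\mathfrak S$ by $\mathfrak S_W$ and $\mathfrak J$ by step functions. The prime
number theorem in progressions modulo $W$ takes the place of \eqref{eq:sofos}. Only the
invertible classes contribute, and they give
\[
\frac1{\varphi(W)^R}\sum_{\mathbf b\in((\Z/W\Z)^\times)^R}\mathfrak S_W(\mathbf b)
=\prod_{p\le z}\frac{\#\{\bx\in\mathbb F_p^n:\prod_iF_i(\bx)\ne0\}}{p^n(1-1/p)^R}.
\]
The factors are $1+O(p^{-3})$ by Lemma~\ref{lem:local}, so we may let $z\to\infty$.\qed

\begin{thebibliography}{99}

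\bibitem{Bir} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A
\textbf{265} (1962), 245--263.

\bibitem{Bou} J. Bourgain, \emph{Besicovitch type maximal operators and applications to
Fourier analysis}, Geom. Funct. Anal. \textbf{1} (1991), 147--187.

\bibitem{BLS} T. Browning, P. Le Boudec and W. Sawin, \emph{The Hasse principle for random
Fano hypersurfaces}, Ann. of Math. \textbf{197} (2023).

\bibitem{BP} T. Browning and S. Prendiville, \emph{Improvements in Birch's theorem on forms
in many variables}, J. Reine Angew. Math. \textbf{731} (2017), 203--234.

\bibitem{BST} T. Browning, E. Sofos and J. Ter\"av\"ainen, \emph{Bateman--Horn, polynomial
Chowla and the Hasse principle with probability 1}, arXiv:2212.10373.

\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem},
arXiv:2611.29821.

\bibitem{DLS} K. Destagnol, J. Lyczak and E. Sofos, \emph{Local solubility in generalised
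Ch\^atelet varieties}, preprint (2025).

\bibitem{DS} K. Destagnol and E. Sofos, \emph{Rational points and prime values of
polynomials in moderately many variables}, Bull. Sci. Math. \textbf{156} (2019).

\bibitem{DW} Y. Diao and L. Wurzinger, \emph{Improved bounds in Birch's theorem for forms in
many variables}, arXiv:2609.00757.

\bibitem{FS} C. Frei and E. Sofos, \emph{Random conic bundle surfaces satisfy the Hasse
principle}, arXiv:2604.07047.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Ternary quadratic forms with rational
zeros}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 97--113.

\bibitem{GGSW} A. Gamburd, A. Ghosh, P. Sarnak and J. P. Whang, \emph{On indefinite integral
ternary quadratic forms}, arXiv:2603.05849.

\bibitem{GR} B. Green and I. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and
Tao}, Period. Math. Hungar. \textbf{78} (2019), 135--151.

\bibitem{Guo} C. R. Guo, \emph{On solvability of ternary quadratic forms}, Proc. London Math.
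Soc. \textbf{70} (1995), 241--263.

\bibitem{HL} M. Hase-Liu, \emph{Birch's theorem over function fields with quadratically many
variables}, arXiv:2608.27285.

\bibitem{Hoo} C. Hooley, \emph{On ternary quadratic forms that represent zero}, Glasgow Math.
J. \textbf{35} (1993), 13--23.

\bibitem{Hux} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields},
Mathematika \textbf{15} (1968), 178--187.

\bibitem{KT} N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications
to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999), 625--630.

\bibitem{Kat} N. M. Katz, \emph{Estimates for ``singular'' exponential sums}, Int. Math. Res.
Not. (1999), 875--899.

\bibitem{LRS} D. Loughran, N. Rome and E. Sofos, \emph{The leading constant for rational
points in families}, arXiv:2210.13559.

\bibitem{LS} D. Loughran and A. Smeets, \emph{Fibrations with few rational points}, Geom.
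Funct. Anal. \textbf{26} (2016), 1449--1482.

\bibitem{PZ} C. Pohoata and D. Zakharov, \emph{Generalized arithmetic Kakeya},
arXiv:2411.13395.

\bibitem{Ser} J.-P. Serre, \emph{Sp\'ecialisation des \'el\'ements de
$\mathrm{Br}_2(\Q(T_1,\dots,T_n))$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311}
(1990), 397--402.

\bibitem{SS} A. N. Skorobogatov and E. Sofos, \emph{Schinzel Hypothesis on average and
rational points}, Invent. Math. \textbf{231} (2023), 673--739.

\bibitem{Sof} E. Sofos, \emph{Serre's problem on statistics of Brauer symbols},
arXiv:2609.13142.

\bibitem{Ste} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals}, Princeton University Press, 1993.

\end{thebibliography}
\end{document}
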